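\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\vol}{\mathsf{Vol}}
\newcommand{\Ehr}{\mathsf{Ehr}}

\begin{document}

\title{The Ehrhart theory of the harmonic polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ardila and Escobar expressed the volume of the harmonic polytope $H_{n,n}$ in terms of the degrees of the toric varieties of all connected bipartite graphs with $n$ edges. We compute its whole Ehrhart polynomial, by a formula that involves only binomial coefficients and numbers of forests and can be evaluated in polynomial time. We show that the volume is asymptotic to $n^{2n-4}\sum_{k\ge0}1/k!^2$. We also prove that, for every $n$, the Ehrhart polynomial has positive coefficients and the $h^*$-polynomial has only real roots.
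\end{abstract}

\section{Introduction}

The \emph{harmonic polytope} comes from the work of Ardila, Denham, and Huh \cite{ADH} on conormal fans of matroids. It is the $(2n-2)$-dimensional Minkowski sum
\[
H_{n,n}=(\Pi_n\times\Pi_n)+D_n\subset\R^n\times\R^n,\qquad D_n=\conv\{\e_i+\f_i : i\in[n]\},
\]
where $\Pi_n$ is the permutohedron and $\e_i,\f_i$ are the standard basis vectors of the two factors. Ardila and Escobar \cite{AE} determined its faces and proved that
\begin{equation}\label{eq:AE}
\vol(H_{n,n})=\sum_\Gamma\frac{\deg(X_\Gamma)}{(|V(\Gamma)|-2)!}\prod_{v\in V(\Gamma)}\deg(v)^{\deg(v)-2}.
\end{equation}
Here $\Gamma$ ranges over the connected bipartite multigraphs on edge set $[n]$, $X_\Gamma$ is the toric variety of $\Gamma$, and a primitive lattice parallelotope has volume $1$. This sum has superexponentially many terms, and each contains a degree that remains to be computed. Ardila and Escobar evaluated it for $n\le4$. They raised the problems of approximating the volume, of understanding the Ehrhart polynomial and the $h^*$-polynomial, and of triangulating $H_{n,n}$ \cite[Sections 1 and 6]{AE}. This paper addresses these problems, on which we know of no work after \cite{AE}.

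Let $L_n(t)=|tH_{n,n}\cap\Z^{2n}|$ be the Ehrhart polynomial. Our formula for it uses the number $f(a,b)$ of forests on $[a]$ with $b$ trees, which was found by R\'enyi \cite{Renyi}. Writing $(a)_m=a(a-1)\cdots(a-m+1)$, it is
\[
f(a,b)=\frac1{b!}\sum_{i=0}^b\Big(-\frac12\Big)^i\binom bi(b+i)\,(a)_{b+i}\,a^{a-b-i-1}.
\]
Consider a Dyck path $\gamma$ of length $2n$ that takes $n_1$ steps up, $n_2$ steps down, \dots, $n_{2r}$ steps down, with all $n_l>0$. Let $\mathsf{ht}(\gamma)$ be the product of the heights at which its down steps start. A \emph{decoration} of $\gamma$ is a pair of vectors $\ii,\jj\in\Z_{\ge0}^{2r}$ with $i_l+j_l<n_l$ for all $l$ and $j_{2r}=0$. Put $j_0=0$, and define
\begin{align*}
p&=\sum_{l\text{ odd}}(i_l+j_l+1),\qquad q=\sum_{l\text{ even}}(i_l+j_l+1),\\
\kappa(\ii,\jj)&=\prod_{l=1}^{r-1}(-1)^{j_{2l}+i_{2l+1}+1}\prod_{l=1}^{2r}\binom{i_l+j_{l-1}}{i_l}\binom{i_l+j_l}{i_l},\\
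w(\gamma,\ii,\jj)&=n!\,\mathsf{ht}(\gamma)\,\kappa(\ii,\jj)\prod_{l=1}^{2r}\frac{f(n_l,i_l+j_l+1)}{n_l!}.
\end{align*}

\begin{theorem}\label{thm:formula}
Summing over the decorated Dyck paths of length $2n$, we have
\[
L_n(t)=\sum_{(\gamma,\ii,\jj)}w(\gamma,\ii,\jj)\,t^{2n-p-q}\binom{t+q-1}{p+q-2-i_1},
\qquad
\vol(H_{n,n})=\sum_{(\gamma,\ii,\jj)\,:\,i_1=0}\frac{w(\gamma,\ii,\jj)}{(p+q-2)!}.
\]
Both sums can be evaluated in time polynomial in $n$.
\end{theorem}

\begin{theorem}\label{thm:asymptotic}
As $n\to\infty$, uniformly over the positive integers $t$,
\[
\frac{L_n(t)}{n^{2n-4}\,t^{2n-2}}=\sum_{k\ge0}\frac1{k!\,t^k}\binom{t+k}k+O\Big(\frac1n\Big).
\]
In particular $H_{n,n}$ has $(2e+O(1/n))\,n^{2n-4}$ lattice points, and
\[
\vol(H_{n,n})=\big(C+O(1/n)\big)\,n^{2n-4},\qquad C=\sum_{k\ge0}\frac1{k!^2}=2.2795\ldots
\]
\end{theorem}

Our third result concerns the coefficients of $L_n(t)$ and the roots of the $h^*$-polynomial, which is defined by $\sum_{t\ge0}L_n(t)x^t=h^*(x)/(1-x)^{2n-1}$.

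\begin{theorem}\label{thm:positive}
For every $n\ge1$:
\begin{enumerate}
\item all coefficients of the Ehrhart polynomial of $H_{n,n}$ are positive, and
\item all roots of the $h^*$-polynomial of $H_{n,n}$ are real. In particular, its coefficients are log-concave and unimodal.
\end{enumerate}
\end{theorem}

Along the way we show that $H_{n,n}$ has exactly $n^{2n-4}$ interior lattice points and admits a regular unimodular triangulation.

Both properties in Theorem \ref{thm:positive} hold for lattice zonotopes \cite{StanleyZ,BJM}. They were recently proved for a family of partial permutohedra \cite{LZ}, by way of a stronger property that we discuss in Section \ref{sec:future}. Real-rootedness also holds for large dilates of any lattice polytope \cite{Jochemko} and, in each fixed dimension, for polytopes of sufficiently large lattice width \cite{Nill}. Here we have one polytope in each even dimension, and we need estimates that hold in all dimensions at once.

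Our starting point is a lattice point version of \eqref{eq:AE}, which writes $L_n(t)$ as a sum of Ehrhart polynomials of edge polytopes, one for each pair of forests on $[n]$. To prove Theorem \ref{thm:formula} we expand each of them over the linear extensions of a poset, following Boussicault, F\'eray, Lascoux, and Reiner \cite{BFLR}. After this expansion the sum over forests factors.

For the other two theorems we regard the pair of forests as random. An individual edge polytope can behave badly; for instance its $h^*$-polynomial need not be real-rooted \cite{OT}. However, a theorem of Ohsugi and Tsuchiya lets us bound its $h^*$-vector on average. This gives positivity. We then combine positivity with Poisson summation to find $2n-2$ sign changes of $h^*(x)$.

\section{Forests and edge polytopes}\label{sec:forests}

From now on $n\ge2$ and $d=2n-2$; the case $n=1$ is trivial. We use standard facts of Ehrhart theory from \cite{BR}. In particular, a lattice polytope of dimension $\delta$ has Ehrhart polynomial $L(t)=\sum_rh_r\binom{t+\delta-r}\delta$, where the $h_r\ge0$ are the coefficients of its $h^*$-polynomial. By reciprocity, its $t$-th dilate has $(-1)^\delta L(-t)$ relative interior lattice points, and the first such point appears at $t=\delta+1-\deg h^*$.

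\subsection{A sum over pairs of forests}

Call a list of vectors in a lattice $\Lambda$ \emph{unimodular} if each linearly independent sublist is a basis for the lattice points of its span. The next lemma is the usual count of lattice points in a zonotope \cite{StanleyZ}, with one more summand.

\begin{lemma}\label{lem:zonotope}
Let $v_1,\dots,v_m\in\Lambda$ be unimodular, let $K\subset\Lambda\otimes\R$ be compact and convex, and let $t$ be a positive integer. Then
\[
\Big|\Big(K+\sum_i[0,tv_i]\Big)\cap\Lambda\Big|=\sum_At^{|A|}\,|\pi_A(K)\cap\pi_A(\Lambda)|,
\]
where $A$ ranges over the linearly independent sublists and $\pi_A$ is the projection along the span of $A$.
\end{lemma}

\begin{proof}
We may discard zero vectors, so $v_m$ is primitive. Let $K'=K+\sum_{i<m}[0,tv_i]$. On each lattice line parallel to $v_m$ that meets $K'$, adding $[0,tv_m]$ creates exactly $t$ new lattice points. These lines correspond to the lattice points of $\pi_{v_m}(K')$. The images of $v_1,\dots,v_{m-1}$ are again unimodular, so induction applies to both $K'$ and $\pi_{v_m}(K')$.
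\end{proof}

We recall a construction from \cite{AE}. Let $F$ and $F'$ be forests on $[n]$ with $p$ and $q$ trees, and let $\I$ and $\J$ be the partitions of $[n]$ into their components. The bipartite graph $\Gamma$ has vertex set $\I\sqcup\J$. For each $i\in[n]$ it has an edge $i$, joining the blocks $I(i)\in\I$ and $J(i)\in\J$ that contain $i$. Its \emph{edge polytope} is
\[
R_\Gamma=\conv\{\e_{I(i)}+\f_{J(i)} : i\in[n]\}\subset\R^\I\times\R^\J.
\]
We write $L_\Gamma$ and $h_r(\Gamma)$ for the Ehrhart polynomial and $h^*$-coefficients of $R_\Gamma$, and set
\[
P=p-1,\qquad Q=q-1,\qquad k=P+Q.
\]
The polytope $R_\Gamma$ lies in a product of simplices of dimensions $P$ and $Q$. It has dimension $k$ when $\Gamma$ is connected.

\begin{proposition}\label{prop:forests}
We have $L_n(t)=\sum_{F,F'}t^{d-k}L_\Gamma(t)$, summing over all pairs of forests on $[n]$.
\end{proposition}

\begin{proof}
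Up to a lattice translation, $\Pi_n\times\Pi_n$ is the zonotope of the unimodular list of vectors $\e_i-\e_j$ and $\f_i-\f_j$ with $i<j$. The independent sublists are the pairs $(F,F')$, and such a pair has $d-k$ edges. The corresponding projection adds up the coordinates in each block. It sends $\Z^{2n}$ onto $\Z^\I\times\Z^\J$ and $D_n$ onto $R_\Gamma$. Now apply Lemma \ref{lem:zonotope} to $K=tD_n$.
\end{proof}

Taking leading coefficients recovers \eqref{eq:AE}. We will often work with the reversed polynomial
\begin{equation}\label{eq:E}
E(u)=u^dL_n(1/u)=\sum_{m=0}^dc_mu^m=\sum_{F,F'}u^kL_\Gamma(1/u).
\end{equation}
Let $N_k$ be the number of pairs $(F,F')$ with a given value of $k$, so that $N_0=n^{2n-4}$.

\begin{proposition}\label{prop:interior}
For every positive integer $t$ we have $E(-1/t)\ge N_0$, with equality for $t=1$. Thus $H_{n,n}$ has exactly $n^{2n-4}$ relative interior lattice points.
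\end{proposition}

\begin{proof}
Since $d$ is even, $t^dE(-1/t)$ counts the interior lattice points of $tH_{n,n}$. Choose $g\in\R^n_{>0}$ with coordinate sum $t$, such that no proper nonempty set of coordinates has an integer sum. Then $g+t\Pi_n$ has no lattice points on its boundary. By Lemma \ref{lem:zonotope} it contains at least $n^{n-2}t^{n-1}$ lattice points, since each spanning tree contributes $t^{n-1}$. The inequality follows from $(g+t\Pi_n)\times(g+t\Pi_n)\subseteq tH_{n,n}$.

All coordinates of a relative interior point of $tR_\Gamma$ are positive. Hence, for integers $t$,
\begin{equation}\label{eq:vanish}
L_\Gamma(-t)=0\qquad\text{if }1\le t<\max(p,q).
\end{equation}
So only the pairs of trees contribute to $E(-1)$, and each contributes $1$.
\end{proof}

The same unimodularity produces a triangulation.

\begin{proposition}
The harmonic polytope has a regular unimodular triangulation.
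\end{proposition}

\begin{proof}
Lifting the segments and $D_n$ generically gives a regular fine mixed subdivision of $H_{n,n}$. Each maximal cell is a lattice translate of the sum of some segments and a simplex $\conv\{\e_i+\f_i : i\in B\}$. The directions of these segments, together with the vectors $\e_i+\f_i$ for $i\in B$, are linearly independent. After the substitution $\f_i\mapsto-\f_i$ they are roots of type $A_{2n-1}$, so they are unimodular. Hence each cell is unimodularly equivalent to the product of a unit cube and a standard simplex.

Such a product has lattice width one with respect to every facet, so all its pulling triangulations are unimodular. Pulling also preserves regularity; see \cite[Chapter 2]{HPPS} for both facts. Thus it suffices to pull all the lattice points in some order.
\end{proof}

\subsection{The first five harmonic polytopes}\label{sec:small}

For $n\le5$, the simple graph underlying $\Gamma$ is either a forest or a $4$-cycle with at most one more edge. So $R_\Gamma$ is a unimodular simplex with $a$ vertices, a unit square, or a lattice pyramid over a unit square. The Ehrhart polynomials of these are
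\[
S_a=\binom{t+a-1}{a-1},\qquad X=(t+1)^2,\qquad Y=\frac{(t+1)(t+2)(2t+3)}6.
\]
A partition $\I$ comes from $\prod_{I\in\I}|I|^{|I|-2}$ forests. Sorting the pairs of partitions by their intersection pattern gives the following values of $\sum L_\Gamma$, taken over the pairs of forests with a given $k$.
\[
\begin{array}{c|c|c|c|c}
k&n=2&n=3&n=4&n=5\\\hline
0&1&9&256&15625\\
1&2S_2&18S_2&480S_2&27500S_2\\
2&S_2&3S_2+12S_3&39S_2+372S_3+6X&1370S_2+21440S_3+540X\\
3&&6S_3&84S_3+128S_4&2760S_3+9280S_4+360Y\\
4&&S_3&6S_3+60S_4&105S_3+2340S_4+2000S_5+30Y\\
5&&&12S_4&240S_4+880S_5\\
6&&&S_4&10S_4+180S_5\\
7&&&&20S_5\\
8&&&&S_5
\end{array}
\]
In terms of $v=1+u$, the polynomials $E(u)$ for $n=2,3,4,5$ are therefore
\begin{gather*}
1+v+v^2,\qquad \tfrac12(18+23v+16v^2+7v^3+2v^4),\\
\tfrac16(1536+1922v+1343v^2+633v^3+209v^4+47v^5+6v^6),\\
\tfrac1{24}(375000+452694v+307653v^2+145122v^3+50606v^4+13246v^5+2557v^6+338v^7+24v^8).
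\end{gather*}
At $v=1$ we find the volumes $3$, $33$, $2848/3$ of \cite{AE}, and $\vol(H_{5,5})=56135$.

In each case $L_n(t)$ is a positive combination of the polynomials $t^i(t+1)^{d-i}$ for $0\le i\le d$, so it has positive coefficients. Br\"and\'en \cite[Theorem 4.2]{Branden} proved that every nonnegative combination of these polynomials has a real-rooted $h^*$-polynomial. This proves Theorem \ref{thm:positive} for $n\le5$.

\section{The Ehrhart polynomial of $H_{n,n}$}

\subsection{Edge polytopes and linear extensions}

A \emph{layering} of $\Gamma$ is an ordered set partition $V_1|\cdots|V_{2r}$ of $\I\sqcup\J$ with two properties: the odd layers lie in $\I$ and the even layers in $\J$, and $I(i)$ is in an earlier layer than $J(i)$ for all $i$.

\begin{proposition}\label{prop:edge}
The Ehrhart polynomial of $R_\Gamma$ is
\[
L_\Gamma(t)=\sum_{V_1|\cdots|V_{2r}}\ \sum_{\ii,\jj}\kappa(\ii,\jj)\binom{t+q-1}{p+q-2-i_1},
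\]
summing over the layerings of $\Gamma$ and the $\ii,\jj\in\Z^{2r}_{\ge0}$ with $i_l+j_l+1=|V_l|$ and $j_{2r}=0$.
\end{proposition}

\begin{proof}
Order $V=\I\sqcup\J$ by the relations $I(i)<J(i)$. The \emph{root cone} of a poset is generated by the vectors $\e_a-\e_b$ with $a<b$. Let $\Psi(\mathbf y)$ be the rational generating function of its lattice points. Then
\begin{equation}\label{eq:linext}
\Psi(\mathbf y)=\sum_{\sigma}\prod_{a=1}^{|V|-1}\frac1{1-y_{\sigma_a}/y_{\sigma_{a+1}}}
=\Big(\prod_{v\in V}y_v\Big)\sum_\sigma\frac1{y_{\sigma_1}}\prod_{a=1}^{|V|-1}\frac1{y_{\sigma_{a+1}}-y_{\sigma_a}},
\end{equation}
summing over the linear extensions $\sigma$. This is clear for a chain. If $a$ and $b$ are incomparable, the root cones obtained by imposing $a<b$ and $b<a$ intersect in the original cone. Their union is a cone containing a line, whose generating function is $0$. So \eqref{eq:linext} follows by induction; see \cite[Sections 2 and 3]{BFLR}.

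After negating the $\J$-coordinates, our root cone is the cone over $R_\Gamma$. The function $\Psi$ is homogeneous of degree $0$, with denominator $\prod_i(1-y_{I(i)}/y_{J(i)})$. Thus the Ehrhart series $\sum_tL_\Gamma(t)x^t$ is its value at
\[
y_I=s\quad(I\in\I),\qquad y_J=s+1\quad(J\in\J),\qquad\text{where } s=\frac x{1-x}.
\]
Individual terms of \eqref{eq:linext} have poles there. To remove them, we group the linear extensions by their maximal runs in $\I$ and in $\J$. The runs form a layering, and the order within each layer is arbitrary.

Define an operator on functions of $z$ by $(T_y\phi)(z)=\phi(y)/(z-y)$. To obtain the term of $\sigma$ in the last sum of \eqref{eq:linext}, apply $T_{y_{\sigma_1}},T_{y_{\sigma_2}},\dots$ in turn to $1/z$, and take the coefficient of $1/z$ at infinity. We will use the following special case of Greene's formula \cite{Greene}:
\[
\sum_{\tau\in \mathfrak{S}_m}\frac1{(y_{\tau_1}-a)(y_{\tau_2}-y_{\tau_1})\cdots(z-y_{\tau_m})}
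=\frac1{z-a}\prod_{b=1}^m\frac{z-a}{(y_b-a)(z-y_b)}.
\]
It holds because inserting $y$ between consecutive entries $y'$ and $y''$ multiplies a term by $\frac1{y-y'}-\frac1{y-y''}$, and these factors telescope. Now sum over the orderings of a layer with variables $y_1,\dots,y_m$, according to which variable comes first. We get
\[
\sum_{\tau\in \mathfrak{S}_m}T_{y_{\tau_m}}\cdots T_{y_{\tau_1}}\phi
=\frac1{\prod_b(z-y_b)}\sum_{a=1}^m\frac{(y_a-z)^{m-1}\phi(y_a)}{\prod_{b\ne a}(y_a-y_b)}.
\]
The sum on the right is the sum of the residues of $(\zeta-z)^{m-1}\phi(\zeta)/\prod_b(\zeta-y_b)$ at $y_1,\dots,y_m$. Written as a contour integral, it is analytic in $y_1,\dots,y_m$, and in any parameters of $\phi$, when all $y_b$ are near a point $y$ where $\phi$ is analytic. Therefore we may specialize one layer at a time. At $y_1=\dots=y_m=y$ the operator sends $\phi$ to $(z-y)^{-m}[\epsilon^{m-1}]\,(\epsilon+y-z)^{m-1}\phi(y+\epsilon)$. In particular, for $y'\ne y$,
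\[
\frac1{(z-y')^{j'+1}}\ \longmapsto\ \sum_{i+j=m-1}\binom{i+j'}i\binom{i+j}i\frac1{(y-y')^{i+j'+1}}\cdot\frac1{(z-y)^{j+1}}.
\]

The difference $y-y'$ is $s$ for the first layer, $1$ for the even layers, and $-1$ for the other odd layers. Taking the coefficient of $1/z$ imposes $j_{2r}=0$. Hence each choice of a layering and of $(\ii,\jj)$ contributes
\[
\kappa(\ii,\jj)\,s^{p-1-i_1}(s+1)^q=\kappa(\ii,\jj)\frac{x^{p-1-i_1}}{(1-x)^{p+q-1-i_1}}
\]
to the Ehrhart series. The result follows by taking the coefficient of $x^t$.
\end{proof}

\subsection{The formula}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Substitute Proposition \ref{prop:edge} into Proposition \ref{prop:forests}. Let $A_l\subseteq[n]$ be the union of the blocks in $V_l$, and let $n_l=|A_l|$. A pair of forests with a layering amounts to the following data:
\begin{itemize}
\item ordered set partitions $A_1|A_3|\cdots|A_{2r-1}$ and $A_2|A_4|\cdots|A_{2r}$ of $[n]$ such that $A_2\cup A_4\cup\dots\cup A_{2l}\subseteq A_1\cup A_3\cup\dots\cup A_{2l-1}$ for all $l$, and
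\item a forest with $|V_l|$ trees on each $A_l$.
\end{itemize}
The sizes $n_l$ form a Dyck path $\gamma$. For a given $\gamma$, the number of choices of the sets is
\[
\frac{n!}{n_1!\,n_3!\cdots n_{2r-1}!}\prod_{l=1}^r\binom{n_1-n_2+\dots+n_{2l-1}}{n_{2l}}=\frac{n!\,\mathsf{ht}(\gamma)}{n_1!\,n_2!\cdots n_{2r}!}.
\]
There are $\prod_lf(n_l,i_l+j_l+1)$ choices of the forests. This proves the first formula. A term in it has degree $2n-2-i_1$ in $t$, which gives the second.

To evaluate the sums, build the decorated path one run at a time. The factor of $w$ contributed by a new run depends on the earlier runs only through the current height, the parity of $l$, and $j_{l-1}$. So we only need to store the total weight for each value of the following parameters: the numbers of up and down steps taken, the partial sums for $p$ and $q$, the number $i_1$, the last $j_l$, and the parity of $l$. There are $O(n^6)$ such states and $O(n^3)$ ways to extend each. All stored numbers have polynomially many digits, with denominators dividing $n!^2$.
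\end{proof}

\begin{example}
For $n=2$, the paths $UUDD$ and $UDUD$ contribute $(2t+1)^2$ and $-t(t+1)$. Their sum $3t^2+3t+1$ is the Ehrhart polynomial of the hexagon $H_{2,2}$. For $n=3$, the paths $UUUDDD$, $UUDDUD$, $UDUUDD$, $UUDUDD$, $UDUDUD$ give
\[
\vol(H_{3,3})=\frac{169}4-\frac{17}8-\frac{17}8-\frac{21}4+\frac14=33.
\]
\end{example}

\section{Random forests and the growth of the volume}

Consider a uniformly random forest on $[n]$ with $P+1$ trees. Let $I_0$ be the block containing $n$, and let $I_1,\dots,I_P$ be the other blocks in uniformly random order. We will repeatedly \emph{condition on the union} $A$ of $I_0$ and $r$ other blocks. By this we mean that we fix $A$ and everything outside it. The forest on $A$ is then uniform among the forests with $r+1$ trees.

We recall that $ba^{a-b-1}$ forests on $[a]$ have $b$ trees and separate $b$ given vertices, and that $f(a,2)=\frac12(a-1)(a+6)a^{a-4}$.

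\begin{lemma}\label{lem:ratio}
We have $\EE|I_1|\le4$ whenever $P\geq 1$. For $1\le r<n$,
\begin{equation}\label{eq:ratio}
\frac{n-r}{2n}\ \le\ \frac{r\,f(n,r+1)}{f(n,r)}\ \le\ \frac{2(n-r)(n+2r+4)}{n(4n-r+1)}.
\end{equation}
For $n\ge6$ the right side is at most $5/6$, and
\begin{equation}\label{eq:N}
(k+1)N_{k+1}\le\tfrac53N_k\qquad\text{for all }k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Take $P=r$ and let $\beta=\EE|I_1|$. By symmetry, each vertex is separated from $r\beta$ others on average. Count in two ways the forests with $r$ trees and one marked edge: this gives $(n-r)f(n,r)=\frac12nr\beta f(n,r+1)$. So the ratio in \eqref{eq:ratio} equals $2(n-r)/(n\beta)$.

Condition on $I_0\cup I_1$, and let $a$ be its size. The conditional expectation of $|I_1|$ is
\[
\frac{(a-1)\cdot2a^{a-3}}{f(a,2)}=\frac{4a}{a+6}=1+\frac{3(a-2)}{a+6}.
\]
Thus $\beta\le4$. Since $2\le a\le n-r+1$ and $\EE\,a=n-(r-1)\beta$, we also get
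\[
\beta\ge1+\frac{3(n-2-(r-1)\beta)}{n-r+7},\qquad\text{that is,}\qquad\beta\ge\frac{4n-r+1}{n+2r+4}.
\]
This proves \eqref{eq:ratio}.

The bound $5/6$ is equivalent to $24r^2-(17n-48)r+8n^2-43n\ge0$. For $n=6$ the left side is $6(r-1)(4r-5)$, which is nonnegative at integers. For $n\ge7$ its discriminant $-479n^2+2496n+2304$ is negative. To obtain \eqref{eq:N}, write $(k+1)N_{k+1}=\sum_{P+Q=k+1}(P+Q)f(n,P+1)f(n,Q+1)$, and apply the bound to $Pf(n,P+1)$ and to $Qf(n,Q+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
Let $n\ge6$. The ratio in \eqref{eq:ratio} lies in $[0,1]$ and differs from $1/2$ by at most $3r/n$. Multiplying these ratios, we get
\[
\Big|\frac{P!\,f(n,P+1)}{n^{n-2}}-2^{-P}\Big|\le\frac{3P^2}n.
\]
This inequality is trivial for $P\ge n$.

Now let $F$ and $F'$ be independent and uniform, with $P+1$ and $Q+1$ trees. Let $I_0$ and $J_0$ be their blocks containing $n$. Each $i<n$ lies outside $I_0$ with probability at most $4P/(n-1)$, and similarly for $J_0$. So $I_0\cup J_0=[n]$ with probability at least $1-16PQ/(n-1)$. In that event the simple graph underlying $\Gamma$ is a tree: it consists of the edge $I_0J_0$ with leaves attached. Then $L_\Gamma(t)=\binom{t+k}k$.

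In all cases $L_\Gamma(t)$ and $\binom{t+k}{k}$ lie between $0$ and $\binom{t+P}P\binom{t+Q}Q\le pq\,t^k$. Hence
\[
\frac{E(1/t)}{N_0}=\sum_{P,Q\ge0}\frac1{P!\,Q!}\left(\frac1{(2t)^k}\binom{t+k}k+O\Big(\frac{(k+1)^4}n\Big)\right),
\]
with an absolute implied constant. The theorem follows from $\sum_{P+Q=k}1/(P!\,Q!)=2^k/k!$. The two special cases are $t=1$ and $t\to\infty$.
\end{proof}

\section{The coefficients of the Ehrhart polynomial}

\subsection{The average $h^*$-vector of an edge polytope}

Call a block of $\I$ or $\J$ \emph{ordinary} if it has at least two elements and does not contain $n$. Let $G$ be the subgraph of $\Gamma$ induced by the ordinary blocks, and let $m_r(G)$ be the number of sets of $2r$ vertices that are the vertex set of a matching of $G$.

\begin{lemma}\label{lem:match}
We have $h_r(\Gamma)\le m_r(G)$. If $h_r(\Gamma)\ne0$, then $r\le\min(P,Q)$ and $\dim R_\Gamma\ge r+\max(P,Q)$.
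\end{lemma}

\begin{proof}
Let $\widehat G$ be obtained from $G$ by adding one vertex to each side, and joining each new vertex to the whole opposite side, including the other new vertex. Ohsugi and Tsuchiya \cite[Section 3]{OT}, building on K\'alm\'an and Postnikov \cite{KP}, proved that the edge polytope of $\widehat G$ has $h^*$-polynomial $\sum_rm_r(G)x^r$.

If $\{i\}$ is a block and $i\ne n$, then $R_\Gamma$ is a lattice pyramid over the edge polytope of $\Gamma-i$. So deleting the edge $i$ does not change the $h^*$-polynomial. After all such deletions, the remaining edges are edges of $\widehat G$, where $I(n)$ and $J(n)$ serve as the new vertices. The $h^*$-coefficients are monotone under inclusion of lattice polytopes \cite{StanleyM}. This gives $h_r(\Gamma)\le m_r(G)$, and hence the bound on $r$. The bound on the dimension follows from \eqref{eq:vanish}.
\end{proof}

\begin{proposition}\label{prop:average}
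Let $F$ and $F'$ be independent and uniform, with $P+1$ and $Q+1$ trees. For $r\ge1$,
\[
\text{\rm(a)}\quad\EE\,h_r(\Gamma)\le4^{-r}\binom Pr\binom Qr,\qquad\qquad
\text{\rm(b)}\quad\EE\,h_r(\Gamma)\le2(r+1)\Big(\frac45\Big)^{r-1}\binom Qr.
\]
\end{proposition}

\begin{proof}
We may assume $r\le\min(P,Q)$.

(a) Condition on $I_0\cup I_i$, and let $a$ be its size. The probability that $I_i$ is a singleton is
\[
\frac{(a-1)^{a-2}}{f(a,2)}=\frac{2a^3}{(a+6)(a-1)^2}\Big(1-\frac1a\Big)^{a-1}\ge\frac{2\cdot243}{343\,e}>\frac12.
\]
Here we used $(a+6)(3a-3)^2\le(7a/3)^3$, which is the AM--GM inequality. The conditioning fixes all the other blocks. So $I_1,\dots,I_r$ are all ordinary with probability at most $2^{-r}$. The same holds for $F'$, and Lemma \ref{lem:match} gives (a).

(b) Call an $r$-subset $S\subseteq[n-1]$ \emph{scattered} in a forest if its elements lie in $r$ distinct ordinary blocks. The edge set of a matching of $G$ is scattered in both $F$ and $F'$. So $h_r(\Gamma)$ is at most the number of sets that are scattered in both forests. Let $\alpha=1-1/e$. We need two claims.

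\smallskip
\noindent\emph{Claim 1. Given that the elements of $S\cup\{n\}$ lie in distinct trees, $S$ is scattered with probability at most $\alpha^{r-1}$.}

Condition on the union $A$ of these trees, and let $a=|A|$. If $a=r+1$, then $S$ is not scattered. Otherwise, root the trees at $S\cup\{n\}$. The Pr\"ufer code identifies these forests with the words of length $a-r-1$ over $A$ whose last letter is a root. Each vertex occurs in the word once for each of its children.

Fix the last letter, and choose $r-1$ elements of $S$ different from it. If $S$ is scattered, all of them occur in the other positions, whose letters are independent and uniform. Given the positions of the first $i$ chosen elements, at most $a-i-1$ positions remain, and their letters are uniform among $a-i$ possibilities. So the next chosen element occurs with probability at most $1-(1-\frac1{a-i})^{a-i-1}\le\alpha$. This proves the claim.

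\smallskip
\noindent\emph{Claim 2. We have $\EE\,|I_1|\cdots|I_r|\le(r+1)2^r$.}

Condition on $I_0\cup\dots\cup I_r$, and let $a$ be its size. The product counts the $r$-subsets $S$ of this union such that $S\cup\{n\}$ has one element in each of the $r+1$ trees. So its conditional expectation is $\binom{a-1}r(r+1)a^{a-r-2}/f(a,r+1)$. Multiplying the lower bounds in \eqref{eq:ratio} gives $f(a,r+1)\ge2^{-r}\binom{a-1}ra^{a-r-2}$, and the claim follows.

\smallskip
By the two claims, $F'$ has on average at most $\binom Qr(r+1)2^r\alpha^{r-1}$ scattered $r$-sets. By Claim 1 and independence, each of them is scattered in $F$ with probability at most $\alpha^{r-1}$. Since $2\alpha^2<4/5$, we obtain (b).
\end{proof}

We will use these two bounds in the following combined form.

\begin{lemma}\label{lem:W}
If $P\le Q$, then $\displaystyle W:=\sum_{r\ge2}\frac{\EE\,h_r(\Gamma)}{r\binom{Q+r}r}\le0.22\,k$.
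\end{lemma}

\begin{proof}
We may assume $P\ge2$. Suppose first that $k\le27$, so $P\le13$. By Proposition \ref{prop:average}(a), $W\le\sum_{r\ge2}\binom Pr4^{-r}/r$. This sum divided by $P$ is increasing in $P$, and for $P=13$ the sum equals $4.96\ldots$. So $W\le5P/13\le5k/26<0.22\,k$.

Now suppose $k\ge28$. Using $\frac{1-x}{1+x}\le e^{-2x}$ and $e^{-x}\le\frac1{ex}$ for $x>0$, we have for $r\le Q$ that
\[
\binom Qr\Big/\binom{Q+r}r=\prod_{i=0}^{r-1}\frac{Q-i}{Q+1+i}\le e^{-r^2/(Q+1/2)}\le\min\Big(1,\frac k{er^2}\Big).
\]
Proposition \ref{prop:average}(b) then gives
\[
W\le2.4+1.71+\frac ke\sum_{r\ge4}\frac{2(r+1)}{r^3}\Big(\frac45\Big)^{r-1}\le4.11+\frac{0.18\,k}e\le0.22\,k.\qedhere
\]
\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Theorem \ref{thm:positive}.1]
By Section \ref{sec:small} we may assume $n\ge6$. The coefficient $c_0$ is the volume and $c_1$ is half the sum of the volumes of the facets, so both are positive. Fix $2\le m\le d$.

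Consider a graph $\Gamma$ with $P\le Q$, and let $\delta=\dim R_\Gamma\le k$. In $L_\Gamma(t)=\sum_rh_r(\Gamma)\binom{t+\delta-r}\delta$, the terms with $r\le1$ have nonnegative coefficients. If $r\ge2$ and $h_r(\Gamma)\ne0$, then $\delta-r\ge Q\ge r$ by Lemma \ref{lem:match}, and
\[
\binom{t+\delta-r}\delta=\frac{(-1)^{r-1}}{r\binom\delta r}\,t\,(1-t^2)\prod_{a=2}^{\delta-r}\Big(1+\frac ta\Big)\prod_{a=2}^{r-1}\Big(1-\frac ta\Big).
\]
In absolute value, the coefficients of this polynomial are at most those of $t(1+t^2)(1+t/2)^{k-3}\big/\big(r\binom{Q+r}r\big)$. The case $P\ge Q$ is symmetric. So for any $P,Q$ with $k\ge3$ and any $i\ge0$, Lemma \ref{lem:W} gives
\[
\EE\,[t^{i+1}]L_\Gamma(t)\ \ge\ -0.22\,k\,[t^i]\,(1+t^2)(1+t/2)^{k-3}.
\]

By \eqref{eq:E} we have $c_m=\sum_{F,F'}[t^{k-m}]L_\Gamma(t)$. The pairs with $k=m$ contribute $N_m>0$. For $k=m+i+1$, inequality \eqref{eq:N} gives $kN_k\le(5/3)^{i+1}N_m\,m!/(m+i)!$. Therefore
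\begin{align*}
\frac{c_m}{N_m}&\ge1-0.22\sum_{i\ge0}\Big(\frac53\Big)^{i+1}\frac{m!}{(m+i)!}\cdot\frac1{2^i}\left(\binom{m+i-2}i+4\binom{m+i-2}{i-2}\right)\\
&=1-0.22\cdot\frac53\sum_{i\ge0}\frac{(5/6)^i}{i!}\cdot\frac{m(m-1)+4i(i-1)}{(m+i)(m+i-1)}.
\end{align*}
The last fraction is at most $1$ for $i\le2$, and at most $4$ for all $i$. So the sum is at most $e^{5/6}+3(e^{5/6}-1-\frac56-\frac{25}{72})<2.67$. We conclude that $c_m>0.02\,N_m>0$.
\end{proof}

\section{The roots of the $h^*$-polynomial}

Throughout this section $n\ge6$, so $d\ge10$. We use freely that all $c_m$ are positive, so that $E(u)$ is increasing for $u\ge0$.

\subsection{Comparing lattice point counts with the volume}

\begin{lemma}\label{lem:values}
The following inequalities hold.
\begin{enumerate}
\item $c_1\le2c_0$.
\item $E(1)\le16N_0$, \ $E(1)\le4.8\,c_0$, \ and \ $E(1)\le4E(1/2)$.
\item $E(-1/2)\ge1.46\,N_0$, \ and \ $N_0\le E(-1/t)\le8.5\,N_0$ for all positive integers $t$.
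\end{enumerate}
\end{lemma}

\begin{proof}
1. By \cite[Section 3.1]{AE}, the facet inequalities of $H_{n,n}$ are
\[
\sum_{i\in S}x_i+\sum_{i\in T}y_i\ge\binom{|S|+1}2+\binom{|T|+1}2+1,
\]
where $S$ and $T$ are nonempty, not both equal to $[n]$, and $S\cup T=[n]$. These functionals are primitive on the lattice parallel to $H_{n,n}$. Consider the point of $H_{n,n}$ whose coordinates all equal $\frac{n+1}2+\frac1n$. Its lattice distance to the facet above is
\[
\frac{|S|(n-|S|)+|T|(n-|T|)}2+\frac{|S|+|T|}n-1\ \ge\ \frac{n-1}2.
\]
Cutting $H_{n,n}$ into pyramids with this apex gives $d\,c_0\ge\frac{n-1}2\cdot2c_1$.

2. We have $L_\Gamma(1)=\dim R_\Gamma+1+h_1(\Gamma)$, and $\EE\,h_1(\Gamma)\le PQ/4\le k^2/16$ by Proposition \ref{prop:average}(a). Since $\sum_{k\ge3}(1+k+k^2/16)(5/3)^{k-1}/k!=3.98\ldots$, inequality \eqref{eq:N} gives
\[
E(1)\le\sum_k\Big(1+k+\frac{k^2}{16}\Big)N_k\le N_0+6N_1+\tfrac{13}4N_2.
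\]

If $k\le2$, then $\Gamma$ is connected unless $p=q=2$ and $\I=\J$. A partition of $[n]$ into two blocks has at least $n$ images under the symmetric group. So there are at most $f(n,2)^2/n\le N_2/6$ of these exceptional pairs of forests. Every other pair with $k=2$ contributes at least $1/2$ to $c_0$. Also $L_\Gamma(2)\ge3$ whenever $k\ge1$. Hence
\[
c_0\ge N_0+N_1+\tfrac5{12}N_2,\qquad E(1/2)\ge N_0+\tfrac32N_1+\tfrac34N_2.
\]
The three inequalities now follow from $N_1\le\frac53N_0$ and $N_2\le\frac{25}{18}N_0$.

3. By \eqref{eq:vanish}, only the pairs with $p,q\le2$ contribute to $E(-1/2)$. A pair with $k=1$ contributes $1/2$. A pair with $p=q=2$ contributes $-1/4$ if it is exceptional, and a nonnegative amount otherwise. Since $N_2\le\frac56N_1$ and $N_1/N_0=(n-1)(n+6)/n^2\ge1$, we get
\[
E(-1/2)\ge N_0+\tfrac12N_1-\tfrac1{24}N_2\ge1.46\,N_0.
\]
Finally, Proposition \ref{prop:interior} gives $N_0\le E(-1/t)\le\sum_{m\text{ even}}c_m=\frac12(E(1)+N_0)\le8.5\,N_0$.
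\end{proof}

\subsection{Sign changes of the Ehrhart series}

Let $\nu=d+1$, and consider the rational function $\Ehr(x)=h^*(x)/(1-x)^\nu$. We evaluate it at the points $x_j=-e^{-\eta_j}$ for $1\le j\le d-1$, defined as follows. Let
\[
x_1=-2^{-d-2},\qquad x_2=-2^{3-d},\qquad x_{d-1}=-\tfrac23\,2^d,
\]
and for $3\le j\le d/2$ let
\[
\eta_j=-\eta_{\nu-j}=\begin{cases}d/j&\text{if }7j^2\le d,\\ \pi\cot(j\pi/\nu)&\text{if }7j^2>d.\end{cases}
\]
We call the indices $j$ and $\nu-j$ \emph{central} in the second case.

We have $\pi\cot(3\pi/\nu)\le\nu/3-\pi^2/\nu\le0.34\,d$, where the last step uses $\nu/150+\pi^2/\nu\ge2\pi/\sqrt{150}>0.34$. Hence
\begin{equation}\label{eq:eta}
|\eta_j|\le0.34\,d<(d-3)\log2\qquad\text{for }3\le j\le d-2.
\end{equation}
Also $d/j>\nu/(j+1)>\pi\cot((j+1)\pi/\nu)$. Together these show that $0>x_1>x_2>\dots>x_{d-1}$.

We will prove that $\Ehr(x_j)$ has sign $(-1)^j$. At a noncentral index, one term of the Ehrhart series determines the sign. At a central index, one conjugate pair of terms determines it after Poisson summation. The latter argument is modeled on the way Rankin and Swinnerton-Dyer located the zeros of Eisenstein series \cite{RSD}.

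\begin{proposition}\label{prop:outer}
If $j$ is not central, then $(-1)^j\Ehr(x_j)>0$.
\end{proposition}

\begin{proof}
For $0<y<1$, the definition of the Ehrhart series and reciprocity give
\[
\Ehr(-y)=1+\sum_{t\ge1}(-1)^tA_t,\qquad\Ehr(-1/y)=-\sum_{t\ge1}(-1)^tB_t,
\]
where $A_t=t^dE(1/t)y^t$ and $B_t=t^dE(-1/t)y^t$ are positive. Put $A_0=1$. In each case we show that one term exceeds the sum of all the terms of the opposite sign. Since $\nu$ is odd, a dominant $A_j$ gives the sign $(-1)^j$ and a dominant $B_j$ gives the sign $(-1)^{\nu-j}$.

\smallskip
(i) \emph{The index $1$.} Here $y=2^{-d-2}$. For $t\ge2$ we have $A_t/A_1\le t^dy^{t-1}\le4^{1-t}$, because $t\le2^{t-1}$. Also $A_0/A_1\le4^n/n^{2n-4}<1/2$. These ratios add up to less than $1$.

\smallskip
(ii) \emph{The index $2$.} Here $y=2^{3-d}$, and $A_1/A_2\le4/(2^dy)=1/2$ by Lemma \ref{lem:values}.2. For odd $t\ge3$ we have $A_t/A_2\le(t/2)^dy^{t-2}$. At $t=3$ this bound is $8(3/4)^d<0.451$. Each later bound is at most $(5/3)^dy^2=64(5/12)^d<0.011$ times the previous one. The total is less than $0.96$.

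\smallskip
(iii) \emph{The index $d-1=\nu-2$.} Here $y=\frac32\,2^{-d}$ and $B_1=N_0y$. Lemma \ref{lem:values}.3 gives $B_2\ge2.19\,B_1$ and $B_t\le8.5\,t^dy^{t-1}B_1$. At $t=3$ the last bound is $19.125\,(3/4)^dB_1<1.078\,B_1$. For each later odd $t$ it shrinks by a factor of at most $(5/3)^dy^2<0.001$. So $B_1+B_3+B_5+\cdots<2.08\,B_1<B_2$.

\smallskip
(iv) \emph{The indices $j$ and $\nu-j$, where $j\ge3$ and $7j^2\le d$.} Here $y=e^{-d/j}$. Let $g(s)=s-\log(1+s)$. By Lemma \ref{lem:values}, for $t\ge1$ both $A_t/A_j$ and $B_t/B_j$ are at most $8.5\,e^{-d\,g((t-j)/j)}$. The function $g$ is convex with $g(0)=0$, so $g(\pm l/j)\ge l\,g(\pm1/j)$ for $l\ge1$ wherever it is defined. Moreover
\[
d\,g(-1/j)\ge\frac d{2j^2}\ge\frac72,\qquad d\,g(1/j)\ge\frac d{j^2}\Big(\frac12-\frac1{3j}\Big)\ge\frac{49}{18}.
\]
So the ratios with $t\ge1$ and $t-j$ odd add up to at most
\[
8.5\left(\frac{e^{-7/2}}{1-e^{-7}}+\frac{e^{-49/18}}{1-e^{-49/9}}\right)<0.82.
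\]
The remaining ratio is $A_0/A_j\le(e/j)^d/N_0<0.01$.
\end{proof}

\begin{proposition}\label{prop:central}
If $j$ is central, then $(-1)^j\Ehr(x_j)>0$.
\end{proposition}

\begin{proof}
Let $\theta=j\pi/\nu$, $\eta=\eta_j=\pi\cot\theta$, and $\rho=\pi/\sin\theta$. For $l\ge0$ let $\xi_l=\eta+(2l+1)\pi\mathrm i$. Then
\[
\xi_0=\rho e^{\mathrm i\theta},\qquad\xi_0^\nu=(-1)^j\rho^\nu,\qquad|\xi_l|^2=\rho^2\big(1+4l(l+1)\sin^2\theta\big).
\]
Let $\Phi_a(x)$ be the rational function $\sum_{t\ge0}t^ax^t$. Then
\begin{equation}\label{eq:moments}
(-1)^j\frac{\rho^\nu}{2\,d!}\,\Ehr(x_j)=\sum_{m=0}^dc_m\mu_m,\qquad\text{where}\quad\mu_m=(-1)^j\frac{\rho^\nu}{2\,d!}\,\Phi_{d-m}(x_j).
\end{equation}
For $a\ge1$, the Lipschitz summation formula says that $\Phi_a(e^{-\xi})=a!\sum_{l\in\Z}(\xi+2\pi\mathrm il)^{-a-1}$ for all $\xi\notin2\pi\mathrm i\Z$. Thus $\Phi_a(x_j)=2\,a!\sum_{l\ge0}\operatorname{Re}\xi_l^{-a-1}$. Separating the term $l=0$, we obtain for $m<d$
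\begin{equation}\label{eq:mu}
\Big|\mu_m-\frac{\operatorname{Re}\xi_0^m}{(d)_m}\Big|\le\frac{\rho^m}{(d)_m}(\Sigma_m-1),\qquad
\Sigma_m=\sum_{l\ge0}\big(1+4l(l+1)\sin^2\theta\big)^{-(\nu-m)/2}.
\end{equation}

\smallskip
\noindent\textbf{\textsf{The size of $\rho$.}} We have $\rho\le\pi/\sin(3\pi/\nu)$. The function $1/\sin a-1/a$ is increasing on $(0,\pi)$, and $\pi/\sin(3\pi/11)<\frac{11}3+\frac12$. Hence $\rho\le\rho_d:=\frac\nu3+\frac12=\frac{2d+5}6$. For $m=1,2,3$ the quotient $\rho_d^m/(d)_m$ decreases with $d$. Evaluating it at $d=10$ gives
\begin{equation}\label{eq:rho}
\rho/d\le0.417,\qquad\rho^2/(d)_2\le0.193,\qquad\rho^3/(d)_3\le0.101.
\end{equation}

\smallskip
\noindent\textbf{\textsf{The terms $m\le3$.}} Let $j'=\min(j,\nu-j)$, so that $j'\ge3$ and $7j'^2\ge\nu$. We claim that
\[
\frac1{\sin^2\theta}\le1+\frac{\nu^2}{\pi^2j'^2}\le\frac{\nu-3}{1.3}.
\]
The first inequality is $\cot a\le1/a$. For $\nu\ge63$ the second follows from $7j'^2\ge\nu$. For $11\le\nu\le63$ it follows from $j'\ge3$, since by convexity it is enough to check $\nu=11$ and $\nu=63$.

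Thus $M=(\nu-3)/2$ satisfies $M\ge4$ and $M\sin^2\theta\ge0.65$. Since $(1+a/M)^M$ increases with $M$ for $a>0$, we get for $m\le3$
\[
\Sigma_m-1\le\sum_{l\ge1}\big(1+0.65\,l(l+1)\big)^{-4}<0.04.
\]
We have $\operatorname{Re}\xi_0=\eta$ and $\operatorname{Re}\xi_0^2\ge-\pi^2$. So \eqref{eq:eta}, \eqref{eq:mu}, and \eqref{eq:rho} give
\[
\mu_0\ge0.96,\qquad\mu_1\ge-0.34-0.04\cdot0.417>-0.36,\qquad\mu_2\ge-\frac{\pi^2}{90}-0.04\cdot0.193>-0.12.
\]

\smallskip
\noindent\textbf{\textsf{The terms $3\le m\le d-2$.}} By \eqref{eq:mu}, $|\mu_m|\le b_m:=\rho^m\Sigma_m(d-m)!/d!$. The sequence $b_m$ is a product of log-convex sequences, so its maximum on this range is $b_3$ or $b_{d-2}$. We have $b_3\le0.101\cdot1.04<0.12$. Next,
\[
\Sigma_{d-2}\le1+\int_0^\infty(1+4s^2\sin^2\theta)^{-3/2}\,ds=1+\frac\rho{2\pi},\qquad\text{so}\qquad
b_{d-2}\le a_d:=\frac{2\rho_d^{d-2}}{d!}\Big(1+\frac{\rho_d}{2\pi}\Big).
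\]
One computes $a_{10}=0.083\ldots$. Let $\lambda=\rho_{d+1}/\rho_d=1+\frac2{2d+5}$. Since $\frac{2d+7}{2d+2}\le1+\frac7{2d+5}\le\lambda^{7/2}$, we have
\[
\frac{a_{d+1}}{a_d}\le\frac{\lambda^{d-1}}3\cdot\frac{2d+7}{2d+2}\le\frac{\lambda^{d+5/2}}3\le\frac e3<1.
\]
Therefore $a_d<0.1$ for all $d\ge10$, and $|\mu_m|\le0.12$ on the whole range.

\smallskip
\noindent\textbf{\textsf{The last two terms.}} For $x<0$ we have $|\Phi_0(x)|,|\Phi_1(x)|\le1$. So $|\mu_{d-1}|$ and $|\mu_d|$ are at most $\rho^\nu/(2\,d!)\le\rho^3a_d/4\le n^3/40$. By \eqref{eq:E},
\[
c_{d-1}+c_d=n(n-1)+\Big(1+\frac12+\dots+\frac1{n-1}\Big)+1\le n^2.
\]
Since $c_0\ge N_0\geq n^8$, these two terms together contribute at most $0.001\,c_0$ in absolute value.

\smallskip
We now add up these bounds, using $c_m>0$, $\sum_mc_m=E(1)$, and Lemma \ref{lem:values}:
\begin{align*}
\sum_mc_m\mu_m&\ge0.959\,c_0-0.36\,c_1-0.12\,\big(E(1)-c_0-c_1\big)\\
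&=1.079\,c_0-0.24\,c_1-0.12\,E(1)\ \ge\ (1.079-0.48-0.576)\,c_0\ >\ 0.
\end{align*}
The proposition follows from \eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}.2]
The cases $n\le5$ were settled in Section \ref{sec:small}, so let $n\ge6$. By Proposition \ref{prop:interior}, $h^*(x)$ has degree $d$ and leading coefficient $N_0$. It is positive at $0$, and it has sign $(-1)^d$ near $-\infty$. For $x<0$ it has the same sign as $\Ehr(x)$, so it has sign $(-1)^j$ at $x_j$ by Propositions \ref{prop:outer} and \ref{prop:central}. This gives $d$ sign changes, and hence $d$ real roots. Log-concavity and unimodality follow from Newton's inequalities.
\end{proof}

\section{Future directions}\label{sec:future}

\begin{enumerate}
\item Decide whether $L_n(t)$ is always a nonnegative combination of the polynomials $t^i(t+1)^{2n-2-i}$. This property is called \emph{magic positivity}, and it implies both parts of Theorem \ref{thm:positive}. We have proved it only for $n\le5$.
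\item The formulas of Theorem \ref{thm:formula} have signs. Find a formula of comparable complexity whose terms are all positive.
\item Find a combinatorial statistic whose distribution is the $h^*$-vector of $H_{n,n}$. Its top coefficient should count the pairs of trees on $[n]$.
\item Determine whether Theorem \ref{thm:positive} also holds for the bipermutohedron of \cite{ADH}.
\end{enumerate}

\end{document}
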